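\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of discrete QUC]{A Short Proof of Quantitative Unique Continuation on Simplex and $\Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the quantitative unique continuation theorems of Liu, Shi and Zhang on the simplex lattice and on $\Z^n$, $n\ge3$. On $\Z^n$ the proof also removes their logarithmic loss, and yields the sharp cardinality $L^{\lceil n/2\rceil}$ conjectured by Li.
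\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A quantitative unique continuation (QUC) estimate says that a solution which is not small at one place cannot be too small elsewhere. For Schr\"odinger equations with bounded potential on $\R^n$, the model statement is due to Bourgain and Kenig~\cite{BK05}: a bounded solution with $u(0)=1$ reaches the size $\exp(-C|x|^{4/3}\log|x|)$ on the unit ball around every distant point $x$. On the lattice, a solution of
\begin{equation}\label{eq:schrodinger}
 \Delta_{\Z^n}u=Vu,\qquad
 (\Delta_{\Z^n}u)(x):=\sum_{|y-x|_1=1}u(y)-2n\,u(x),
\end{equation}
may vanish at most sites. One therefore counts the sites of the cube $Q_L=[-L,L]^n\cap\Z^n$ at which $|u|$ is not too small compared with $|u(0)|$.

For $n=2$, the function $(-1)^{x_1}\one_{\{x_1=x_2\}}$ solves \eqref{eq:schrodinger} with $V=-4$ and lives on a line; see \cite{Jit07}. Much larger counts hold for harmonic functions, by Buhovsky, Logunov, Malinnikova and Sodin~\cite{BLMS}, and with high probability for Bernoulli potentials, by Ding and Smart~\cite{DS20}.

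For $n=3$ and any bounded potential, Li and Zhang~\cite{LZ22} found $cL^2/\log L$ sites with $|u|\ge\exp(-CL^3)|u(0)|$. Wang~\cite{Wang26} removed the logarithm for the support of harmonic functions.

For general $n$, Krymskii~\cite{Kry24} bounded the dimension of the support from below by $\log_2n-7$. Li~\cite{Li26support} constructed solutions with $(2L+1)^{\lceil n/2\rceil}$ nonzero values in $Q_L$ and conjectured that this order is the least possible. Liu, Shi and Zhang~\cite{LSZ} then proved
\begin{equation}\label{eq:LSZ}
 \#\left\{x\in Q_L:|u(x)|\ge\exp(-CL^2)|u(0)|\right\}
 \ge c\,\frac{L^{\lceil n/2\rceil}}{\log(2+L)}.
\end{equation}

Behind \eqref{eq:LSZ} lies a QUC theorem on the simplex lattice. Its three-dimensional case is in \cite{LZ22}, and Li~\cite{Li26} obtained its support version in all dimensions from a Pascal uncertainty principle. In \cite{LSZ} that principle is made quantitative through shifted Schur polynomials, Young tableaux and the Lindstr\"om--Gessel--Viennot theorem. A stability argument then treats approximate solutions, and the passage to $\Z^n$ uses a Walsh transform, a Voronoi count and a pigeonhole argument over level sets.

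We prove the theorems of \cite{LSZ} without these tools, and obtain \eqref{eq:LSZ} without the logarithm. Put $q=\lceil n/2\rceil$. Given a center $z$, choose a point $b$ that maximizes $|u|$ times an exponential weight whose rates in the $n$ coordinates are widely separated. Let $r$ be the $q$th largest of the numbers $|b_i-z_i|$. Since $q$ of these numbers are at least $r$, maximality controls $u$ on a simplex of size $r$ around $b$, and Lagrange interpolation produces about $r^q$ large values within distance $O(r)$ of $b$. Since $q$ of the numbers are at most $r$, these values lie within distance $O(r)$ of $z$ after projection to $q$ coordinates. The Vitali covering argument in $\Z^q$ finishes the count.

The saving comes from the choice of $b$. The Pascal uncertainty principle has to handle a polynomial whose small coefficients occupy arbitrary positions. At a weighted maximum they fill an initial segment. It is then enough to quantify Haj\'os' lemma~\cite{Haj53}, which says that a nonzero polynomial with a nonzero root of multiplicity $s$ has at least $s+1$ terms.

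Several ingredients are borrowed. Encoding the solution by a polynomial, comparing it with its unit translate, and inducting on the variables all come from \cite{Li26,LSZ}. From \cite{LZ22,LSZ} we take the use of \eqref{eq:schrodinger} as an approximate recurrence next to a region where $u$ is small, and from \cite{LSZ} the averaging over centers. Polynomial estimates were already combined with Vitali-type coverings in \cite{BLMS,LZ22}. Exact multivariate relatives of Haj\'os' lemma are known in algebraic complexity; see Forbes~\cite{For15}.

Finally, much of the interest in discrete QUC comes from the Anderson--Bernoulli model. Li, Liu and Zhang~\cite{LLZ26} have recently proved localization near the spectral edge in every dimension $n\ge2$ by means of a probabilistic QUC estimate. Our estimates are deterministic, and we do not improve the threshold $\exp(-CL^2)$ in \eqref{eq:LSZ}.

\section{Main results}\label{sec:results}

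\subsection{QUC on the simplex lattice}
Write
\[
 \Delta^{(n)}_N:=\{\alpha\in\Z_{\ge0}^n:\alpha_1+\dots+\alpha_n=N\},
\]
and let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. The first two statements are \cite[Theorems 2.1 and 2.2]{LSZ}.

\begin{thm}\label{thm:center}
Let $n\ge3$. There are $c_n,C_n>0$ for which the following is true. If $R\ge1$ and $g:\Delta^{(n)}_{nR}\to\CC$ has $g(R\one_n)\ne0$ and
\[
 \Big|\sum_{i=1}^ng(\beta+e_i)\Big|\le\ee^{-C_nR}|g(R\one_n)|
 \qquad\text{for all }\beta\in\Delta^{(n)}_{nR-1},
\]
then
\[
 \#\left\{\alpha\in\Delta^{(n)}_{nR}:|g(\alpha)|\ge\ee^{-C_nR}|g(R\one_n)|\right\}\ge c_nR^{\lceil n/2\rceil}.
\]
\end{thm}

The center $R\one_n=(R,\dots,R)$ may be replaced by any point of the simplex.

\begin{thm}\label{thm:simplex}
Let $n\ge3$. There are $c_n,C_n>0$ for which the following is true. Let $N\ge1$ and $a\in\Delta^{(n)}_N$, with the coordinates labelled so that $a_1\ge\dots\ge a_n$. If $g:\Delta^{(n)}_N\to\CC$ has $g(a)\ne0$ and
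\begin{equation}\label{eq:residual}
 \Big|\sum_{i=1}^ng(\beta+e_i)\Big|\le\ee^{-C_nN}|g(a)|
 \qquad\text{for all }\beta\in\Delta^{(n)}_{N-1},
\end{equation}
then, with $h_0=\lfloor(n-2)/2\rfloor$,
\begin{equation}\label{eq:simplex-count}
 \#\left\{\alpha\in\Delta^{(n)}_N:|g(\alpha)|\ge\ee^{-C_nN}|g(a)|\right\}
 \ge c_n\frac{(a_n+1)\prod_{i=1}^{n-2}(a_i+1)}{(N+1)^{h_0}}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:center}]
For $N=nR$ and $a=R\one_n$, the fraction in \eqref{eq:simplex-count} is at least $n^{-h_0}R^{n-1-h_0}=n^{-h_0}R^{\lceil n/2\rceil}$. So Theorem \ref{thm:simplex} gives the claim with the constants $n^{-h_0}c_n$ and $nC_n$.
\end{proof}

The exact-recurrence statement \cite[Theorem 2.3]{LSZ} is the case in which the left side of \eqref{eq:residual} vanishes.

\subsection{QUC on $\Z^n$}
The next theorem strengthens \cite[Theorem 2.4]{LSZ} by the factor $\log(2+L)$.

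\begin{thm}[Sharp cardinality in a lattice cube]\label{thm:main}
Let $n\ge3$ and $K\ge0$. There are $c_n,C_{n,K}>0$ for which the following is true. Let $L\ge1$, and let $u,V:Q_L\to\CC$ with $|V|\le K$ and $u(0)\ne0$. If \eqref{eq:schrodinger} holds at each site of $Q_L$ that has all its neighbours in $Q_L$, then
\[
 \#\left\{x\in Q_L:|u(x)|\ge\exp(-C_{n,K}L^2)|u(0)|\right\}\ge c_nL^{\lceil n/2\rceil}.
\]
\end{thm}

\begin{rmk}
Every potential on $Q_L$ is bounded and $c_n$ does not depend on $K$. Hence $u$ has at least $c_nL^{\lceil n/2\rceil}$ nonzero values whatever the potential. This proves \cite[Conjecture 1.2]{Li26support}, the cases $n\le2$ being noted there. The examples in \cite[Proposition 2.3]{Li26support} have $|V|\le2n$ and show that this order is sharp.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls Newton's formula and the covering argument. Section \ref{sec:hajos} quantifies Haj\'os' lemma and deduces a local estimate at a weighted maximum. Sections \ref{sec:simplex} and \ref{sec:lattice} apply that estimate to the simplex and to $\Z^n$; neither depends on the other.

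\subsection{Notations}
\begin{itemize}
\item Throughout, $n\ge3$ is fixed, $[n]=\{1,\dots,n\}$, and
\[
 q=\lceil n/2\rceil,\qquad m=q-1,\qquad \Lambda=60n^2,\qquad \lambda_i=\Lambda^{n-i}\quad(i\in[n]).
\]
Thus $m\ge1$, $n-m\ge q$ and $n-q=h_0+1$.
\item For a multi-index $\alpha$, $|\alpha|=\sum_i\alpha_i$ and $\alpha!=\prod_i\alpha_i!$. The coefficient of $X^\alpha$ in a polynomial $p$ is $[X^\alpha]p$. We put $\one_d=(1,\dots,1)\in\Z^d$.
\item For $x\in\Z^n$ and $I\subset[n]$, $x_I=(x_i)_{i\in I}\in\Z^I$. The $\ell^1$ and $\ell^\infty$ norms are $|x|_1$ and $|x|_\infty$. Inequalities between vectors are coordinatewise.
\item The cardinality of $S$ is $\#S$ or $|S|$, and $f\lesssim_ng$ means $f\le Cg$ with $C$ depending only on $n$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Newton's formula}
A polynomial $P$ of degree less than $s$ is recovered from its forward differences at $0$:
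\begin{equation}\label{eq:newton}
 P(X)=\sum_{k<s}\theta_k\binom Xk,\qquad
 \theta_k=\sum_{j=0}^k(-1)^{k-j}\binom kjP(j).
\end{equation}

\subsection{The Vitali covering argument}
For a finite set $S\subset\Z^n$ and a nonempty $I\subset[n]$, let $H_I(S)$ be the set of those $\zeta\in\Z^I$ for which some integer $r\ge0$ satisfies
\begin{equation}\label{eq:heavy}
 \#\{x\in S:|x_I-\zeta|_\infty\le3n(r+1)\}\ge2^{-n}(r+1)^{|I|}.
\end{equation}
The next lemma is the Hardy--Littlewood weak type inequality, with its usual proof.

\begin{lem}\label{lem:vitali}
We have $|H_I(S)|\le(26n)^n|S|$.
\end{lem}

\begin{proof}
For each $\zeta\in H_I(S)$ choose $r$ as in \eqref{eq:heavy}, and take the cube in $\Z^I$ with center $\zeta$ and radius $3n(r+1)$. There are finitely many such cubes, since $r+1\le2^n|S|$ and each meets the projection of $S$. Go through them from largest to smallest, and keep a cube if it is disjoint from those already kept. Every cube meets a kept cube of at least the same radius, so the concentric doubles of the kept cubes cover $H_I(S)$.

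The double of a kept cube $\mathcal Q$ has at most $(13n)^n(r+1)^{|I|}$ points. By \eqref{eq:heavy} this is at most $(26n)^n\#\{x\in S:x_I\in\mathcal Q\}$. Now sum over the disjoint cubes $\mathcal Q$.
\end{proof}

\section{Quantitative Haj\'os lemma}\label{sec:hajos}

\subsection{Coefficients of a translated polynomial}
For an integer $M\ge1$ put $\delta=256^{-M}$.

\begin{lem}[One variable]\label{lem:one}
Let $p\in\CC[X]$ have degree at most $M$, and let $s\ge0$ be an integer. Suppose that some coefficient of $p$ has modulus at least $1$, and that $|[X^k]p|\le\delta$ for all $k<s$. Then at least $s+1$ coefficients of $p(X+1)$ have modulus at least $\delta$.
\end{lem}

\begin{proof}
Write $p(X)=\sum_{k=0}^Mp_kX^k=\sum_{j=0}^Mc_j(1-X)^j$. Up to sign, the $c_j$ are the coefficients of $p(X+1)$, and
\begin{equation}\label{eq:moments}
 (-1)^kp_k=\sum_{j=0}^Mc_j\binom jk.
\end{equation}
Suppose that $E=\{j:|c_j|\ge\delta\}$ has at most $s$ elements. For $i\in E$ consider the Lagrange polynomial
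\[
 P(X)=\prod_{j\in E\setminus\{i\}}\frac{X-j}{i-j}.
\]
If $k_-$ elements of $E$ lie below $i$ and $k_+$ lie above $i$, then on $[0,M]$
\[
 |P|\le\frac{M^{k_-}}{k_-!}\cdot\frac{M^{k_+}}{k_+!}\le\ee^{2M}\le8^M.
\]
So its Newton coefficients satisfy $|\theta_k|\le2^k8^M$ for $k<|E|\le M+1$. By \eqref{eq:newton} and \eqref{eq:moments},
\[
 c_i+\sum_{j\notin E}c_jP(j)=\sum_{j=0}^Mc_jP(j)=\sum_{k<|E|}(-1)^k\theta_kp_k.
\]
The numbers $c_j$ with $j\notin E$ and $p_k$ with $k<|E|\le s$ have modulus at most $\delta$. Hence
\[
 |c_i|\le(M+2^{M+1})8^M\delta\le64^M\delta.
\]
The same bound is trivial for $i\notin E$. Now \eqref{eq:moments} gives $|p_k|<2^{M+1}64^M\delta\le1$ for every $k$, a contradiction.
\end{proof}

\begin{lem}[Several variables]\label{lem:many}
Let $p\in\CC[X_1,\dots,X_d]$ have degree at most $M$, and let $r,s\ge0$ be integers. Suppose that $|[X^{r\one_d}]p|\ge1$, and that $|[X^\beta]p|\le\delta^{2d}$ whenever
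\[
 \beta_1=\dots=\beta_{k-1}=r\quad\text{and}\quad\beta_k<s\qquad\text{for some }k\in[d].
\]
Then at least $(s+1)^d$ coefficients of $p(X+\one_d)$ have modulus at least $\delta^d$.
\end{lem}

\begin{proof}
Lemma \ref{lem:one} covers $d=1$. For $d\ge2$ write $p=\sum_jX_1^jp_j(Y)$ with $Y=(X_2,\dots,X_d)$. By induction applied to $p_r$, at least $(s+1)^{d-1}$ multi-indices $\gamma$ satisfy $|[Y^\gamma]p_r(Y+\one_{d-1})|\ge\delta^{d-1}$.

For $j<s$, all coefficients of $p_j$ have modulus at most $\delta^{2d}$. Translating one variable by $1$ increases the largest modulus of a coefficient by a factor of at most $2^{M+1}\le\delta^{-1}$. So all coefficients of $p_j(Y+\one_{d-1})$ have modulus at most $\delta^d$. For each $\gamma$ above, Lemma \ref{lem:one} therefore applies to
\[
 \delta^{1-d}\sum_jX_1^j\,[Y^\gamma]p_j(Y+\one_{d-1}).
\]
It gives $s+1$ exponents $j$ with $|[X_1^jY^\gamma]p(X+\one_d)|\ge\delta^d$.
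\end{proof}

\subsection{The local estimate}
The following setting covers both the simplex and $\Z^n$. Fix indices $1\le j_1<\dots<j_q\le n$ and vectors $v_k\in\{e_{j_k},-e_{j_k}\}$. Let $\Sigma\subset\{\pm e_1,\dots,\pm e_n\}$ be a set of steps that contains every $v_k$ and no $-v_k$. Let $\Sigma_\ell$ be the set of sums of $\ell$ steps, repetitions allowed, with $\Sigma_0=\{0\}$ and $\Sigma_{-1}=\varnothing$. Given $b\in\Z^n$ and integers $0\le t\le r$, put
\begin{equation}\label{eq:setup}
 \omega=(r,\dots,r,t)\in\Z^q,\qquad M=|\omega|=mr+t,\qquad w=b-\sum_{k=1}^q\omega_kv_k.
\end{equation}

\begin{prop}[Large values near a weighted maximum]\label{prop:local}
Let $u:w+\Sigma_M\to\CC$ satisfy $u(b)\ne0$ and
\begin{align}
 \Big|u\Big(w+\sum_{k=1}^q\alpha_kv_k\Big)\Big|
 &\le\exp\Big(\sum_{k=1}^q\lambda_{j_k}(\alpha_k-\omega_k)\Big)|u(b)|
 &&\text{for }\alpha\in\Delta^{(q)}_M,\label{eq:max}\\
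 \Big|\sum_{v\in\Sigma}u(y+v)\Big|&\le\ee^{-\Lambda r}|u(b)|
 &&\text{for }y\in w+\Sigma_{M-1}.\label{eq:rec}
\end{align}
Then at least $2^{-m}(r+1)^m$ points $x\in w+\Sigma_M$ satisfy
\begin{equation}\label{eq:local}
 |u(x)|\ge\ee^{-\Lambda r}|u(b)|,\qquad(b-x)\cdot v_q=t,\qquad|x-b|_\infty\le2nr.
\end{equation}
\end{prop}

\begin{proof}
If $r=0$, take $x=b$. Let $r\ge1$, so that $1\le M\le nr$. The last condition in \eqref{eq:local} is automatic, since $x$ and $b$ are both within $M$ steps of $w$. Normalize $|u(b)|=1$ and extend $u$ by zero to $\Z^n$. As $\ee^n\ge2n$ and $\ee^6\ge256$, the choice of $\Lambda$ gives
\begin{equation}\label{eq:Lambda}
 \ee^{-\Lambda r/4}\le\ee^{-15nM}\le(2n)^{-3M}\delta^{2n},\qquad\delta=256^{-M}.
\end{equation}
We use the commuting shifts $(\tau_vf)(x)=f(x+v)$, and put
\[
 T=\sum_{k=1}^q\tau_{v_k},\qquad A=\sum_{v\in\Sigma\setminus\{v_1,\dots,v_q\}}\tau_v.
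\]

\medskip\noindent\textbf{Step 1: powers of $T$ are large at many points.}
Consider the polynomial
\begin{align*}
 p(X)&=\big((X_1\tau_{v_1}+\dots+X_m\tau_{v_m}+\tau_{v_q})^Mu\big)(w)\\
 &=\sum_{\alpha\in\Delta^{(q)}_M}\frac{M!}{\alpha!}\,u\Big(w+\sum_{k=1}^q\alpha_kv_k\Big)X_1^{\alpha_1}\cdots X_m^{\alpha_m}.
\end{align*}
Distinct $\alpha$ give distinct monomials, and $1\le M!/\alpha!\le n^M$. The term $\alpha=\omega$ shows that $|[X^{r\one_m}]p|\ge1$. Suppose that $\alpha_1=\dots=\alpha_{k-1}=r$ and $\alpha_k<r/2$ for some $k\le m$. Since $\lambda_{j_k}\ge\Lambda\lambda_{j_{k+1}}$, the exponent in \eqref{eq:max} is then at most
\[
 -\lambda_{j_k}\frac r2+\lambda_{j_{k+1}}M\le-\lambda_{j_{k+1}}\Big(\frac\Lambda2-n\Big)r\le-\frac{\Lambda r}4.
\]
By \eqref{eq:Lambda}, the corresponding coefficient of $p$ has modulus at most $\delta^{2m}$. Lemma \ref{lem:many} with $d=m$ and $s=\lceil r/2\rceil$ thus gives at least $2^{-m}(r+1)^m$ multi-indices $\gamma$ with $|[X^\gamma]p(X+\one_m)|\ge\delta^m$.

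Fix such a $\gamma$, and put $\ell=M-|\gamma|\ge0$ and $y=w+\sum_{k\le m}\gamma_kv_k$. From
\[
 p(X+\one_m)=\big((X_1\tau_{v_1}+\dots+X_m\tau_{v_m}+T)^Mu\big)(w)
\]
we read off $[X^\gamma]p(X+\one_m)=\frac{M!}{\gamma!\,\ell!}(T^\ell u)(y)$. Using \eqref{eq:Lambda} again,
\begin{equation}\label{eq:T-large}
 |(T^\ell u)(y)|\ge n^{-M}\delta^m\ge2(2n)^M\ee^{-\Lambda r}.
\end{equation}

\medskip\noindent\textbf{Step 2: replace $T$ by $-A$.}
We have
\[
 T^\ell-(-A)^\ell=\sum_{i=0}^{\ell-1}T^i(-A)^{\ell-1-i}(T+A),
\]
the sum being empty if $\ell=0$. Applied to $u$ at $y$, the right side is a signed sum of at most $|\Sigma|^{\ell-1}\le(2n)^M$ values of $(T+A)u$ on $w+\Sigma_{M-1}$. So \eqref{eq:rec} and \eqref{eq:T-large} give
\[
 |(A^\ell u)(y)|\ge(2n)^M\ee^{-\Lambda r}.
\]
Now $(A^\ell u)(y)$ is a sum of at most $(2n)^M$ values of $u$, at points reached from $y$ by $\ell$ steps in $\Sigma\setminus\{v_1,\dots,v_q\}$. One of these points, $x\in w+\Sigma_M$, has $|u(x)|\ge\ee^{-\Lambda r}$. The steps used are orthogonal to every $v_k$, so
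\[
 (x-w)\cdot v_k=\gamma_k\quad(k\le m),\qquad(x-w)\cdot v_q=0.
\]
Hence $(b-x)\cdot v_q=t$, and different $\gamma$ give different $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:simplex}}\label{sec:simplex}

We apply Proposition \ref{prop:local} in every subsimplex $\{x\ge z\}$ that contains $a$, and then count the corners $z$ by Lemma \ref{lem:vitali}.

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
Take $C_n=\lambda_1+\Lambda$. Let $S$ be the set counted in \eqref{eq:simplex-count}, and let $S^h=\{x\in S:x_n=h\}$.

\medskip\noindent\textbf{Step 1: the weighted maximum.}
Fix $z\in\Z^n$ with $0\le z\le a$. Let $b$ maximize $|g(x)|\exp(-\sum_i\lambda_ix_i)$ on
\[
 \Omega_z=\{x\in\Delta^{(n)}_N:x\ge z\}.
\]
Since $a\in\Omega_z$, we have $|g(b)|\ge\ee^{-\lambda_1N}|g(a)|>0$.

Let $j_1<\dots<j_m$ be the indices of the $m$ largest numbers among $b_i-z_i$, $i\in[n-1]$, with ties broken arbitrarily. Let $r$ be the least of these $m$ numbers. Then $r\le N$, so
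\begin{equation}\label{eq:b-large}
 \ee^{-\Lambda r}|g(b)|\ge\ee^{-C_nN}|g(a)|.
\end{equation}
At least $n-m\ge q$ indices $i\in[n-1]$ have $b_i-z_i\le r$. Let $I$ consist of $q$ of them.

\medskip\noindent\textbf{Step 2: the local estimate.}
Put $j_q=n$, $v_k=e_{j_k}$ and $\Sigma=\{e_1,\dots,e_n\}$. For $0\le t\le\min(r,b_n-z_n)$, the point $w$ in \eqref{eq:setup} has $w\ge z$ and $|w|=N-M$. Thus
\[
 w+\Sigma_M\subset\Omega_z,\qquad w+\Sigma_{M-1}\subset\Delta^{(n)}_{N-1}.
\]
The maximality of $b$ gives \eqref{eq:max} for $g$, while \eqref{eq:residual} and \eqref{eq:b-large} give \eqref{eq:rec}. By Proposition \ref{prop:local} and \eqref{eq:b-large},
\begin{equation}\label{eq:slice}
 \#\{x\in S^{b_n-t}:|x_I-z_I|_\infty\le3n(r+1)\}\ge2^{-m}(r+1)^m.
\end{equation}
There are two cases.
\begin{itemize}
\item[(1)] If $b_n-z_n\ge r$, sum \eqref{eq:slice} over $0\le t\le r$. This gives $z_I\in H_I(S)$.
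\item[(2)] If $b_n-z_n<r$, take $t=b_n-z_n$, and let $I'\subset[n-2]$ be $I$ with its largest element removed. Since $|I'|=m$, \eqref{eq:slice} gives $z_{I'}\in H_{I'}(S^{z_n})$.
\end{itemize}

\medskip\noindent\textbf{Step 3: counting the corners.}
By Lemma \ref{lem:vitali}, the numbers of $z$ in case (1) with a given $I$, and in case (2) with a given $I'$, are at most
\[
 (26n)^n|S|\prod_{i\notin I}(a_i+1)
 \qquad\text{and}\qquad
 (26n)^n\sum_h|S^h|\prod_{i\notin I'\cup\{n\}}(a_i+1)
\]
respectively. Here $\sum_h|S^h|=|S|$. Each product has $n-q=h_0+1$ factors. The first contains $a_n+1$ and the second contains $a_{n-1}+1$, so both are at most $(a_{n-1}+1)(N+1)^{h_0}$. Summing over $I$ and $I'$, we get
\[
 \prod_{i=1}^n(a_i+1)\lesssim_n|S|\,(a_{n-1}+1)(N+1)^{h_0},
\]
which is \eqref{eq:simplex-count}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:lattice}

On $\Z^n$ we add to the weight a large multiple of the $\ell^1$-distance from the center. The solution is then tiny at all sites closer to the center than the maximum point, and \eqref{eq:schrodinger} turns into \eqref{eq:rec}.

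\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $B=\lambda_1+\Lambda+\log(3n+K)$, $R=\lfloor L/(2n)\rfloor$ and
\[
 S=\{x\in Q_L:|u(x)|\ge\ee^{-3BL^2}|u(0)|\}.
\]
We claim that
\begin{equation}\label{eq:claim}
 \text{for every }z\in Q_R\text{ there is }I\subset[n]\text{ with }|I|=q\text{ and }z_I\in H_I(S).
\end{equation}

\medskip\noindent\textbf{Step 1: the weighted maximum.}
Fix $z\in Q_R$. Since $|z|_1\le L/2$, the ball $\Omega_z=\{x\in\Z^n:|x-z|_1\le|z|_1\}$ lies in $Q_L$. Let $b$ maximize $|u(x)|\ee^{-W(x)}$ on $\Omega_z$, where
\[
 W(x)=BL\,|x-z|_1+\sum_{i=1}^n\lambda_i|x_i-z_i|.
\]
As $0\in\Omega_z$ and $W(0)\le2BL^2$, we have $|u(b)|\ge\ee^{-2BL^2}|u(0)|>0$. Therefore
\begin{equation}\label{eq:in-S}
 x\in\Omega_z\ \text{ and }\ |u(x)|\ge\ee^{-\Lambda L}|u(b)|\quad\Longrightarrow\quad x\in S.
\end{equation}
If $|y-z|_1<|b-z|_1$, then $y\in\Omega_z$ and $W(y)-W(b)\le-BL+\lambda_1L$. Hence
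\begin{equation}\label{eq:inner}
 |u(y)|\le\frac{\ee^{-\Lambda L}}{3n+K}\,|u(b)|\qquad\text{whenever }|y-z|_1<|b-z|_1.
\end{equation}

Let $j_1<\dots<j_q$ be the indices of the $q$ largest numbers among $|b_i-z_i|$, $i\in[n]$, with ties broken arbitrarily. Let $\rho\le L$ be the least of these $q$ numbers. At least $n-m\ge q$ indices have $|b_i-z_i|\le\rho$. Let $I$ consist of $q$ of them.

\medskip\noindent\textbf{Step 2: the local estimate.}
If $\rho=0$, then $b_I=z_I$ and $b\in S$, so \eqref{eq:heavy} holds for $\zeta=z_I$ with $r=0$. Otherwise put
\[
 r=\rho-1,\qquad v_k=\operatorname{sgn}(b_{j_k}-z_{j_k})\,e_{j_k},\qquad
 \Sigma=\{\pm e_1,\dots,\pm e_n\}\setminus\{-v_1,\dots,-v_q\}.
\]
For $0\le t\le r$, the point $w$ in \eqref{eq:setup} satisfies
\begin{equation}\label{eq:w}
 (w-z)\cdot v_k\ge1\quad(k\in[q]),\qquad|w-z|_1=|b-z|_1-M.
\end{equation}
In particular $w+\Sigma_M\subset\Omega_z$. If $x=w+\sum_k\alpha_kv_k$ with $\alpha\in\Delta^{(q)}_M$, then $|x-z|_1=|b-z|_1$ and
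\[
 W(x)-W(b)=\sum_{k=1}^q\lambda_{j_k}(\alpha_k-\omega_k).
\]
So the maximality of $b$ gives \eqref{eq:max}.

Next let $y\in w+\Sigma_{M-1}$. By \eqref{eq:w} we have $|y-z|_1<|b-z|_1$. All neighbours of $y$ thus lie in $\Omega_z\subset Q_L$, and \eqref{eq:schrodinger} at $y$ reads
\[
 \sum_{v\in\Sigma}u(y+v)=(2n+V(y))u(y)-\sum_{k=1}^qu(y-v_k).
\]
Since $-v_k\notin\Sigma$, \eqref{eq:w} also gives $(y-z)\cdot v_k\ge1$, so $y-v_k$ is closer to $z$ than $y$ is. Hence \eqref{eq:inner} applies to every value of $u$ on the right. As $q\le n$ and $r\le L$, this proves \eqref{eq:rec}.

Apply Proposition \ref{prop:local} for $t=0,\dots,r$. Different $t$ give different points, and all these points lie in $S$ by \eqref{eq:in-S}. We obtain at least $2^{-m}(r+1)^q$ points $x\in S$ with
\[
 |x_I-z_I|_\infty\le2nr+\rho\le3n(r+1).
\]
Thus $z_I\in H_I(S)$, and \eqref{eq:claim} is proved.

\medskip\noindent\textbf{Step 3: counting the centers.}
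By \eqref{eq:claim} and Lemma \ref{lem:vitali},
\[
 (2R+1)^n\le\sum_{|I|=q}|H_I(S)|\,(2R+1)^{n-q}\le(52n)^n|S|\,(2R+1)^{n-q}.
\]
Since $2R+1\ge L/(2n)$, the theorem follows with $C_{n,K}=3B$ and $c_n=(52n)^{-n}(2n)^{-q}$.
\end{proof}

\end{document}
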